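\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PS}{\mathcal{P}_T^{\perp}}
\newcommand{\gap}{\mathrm{gap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Frank-Wolfe Methods on Arbitrary Closed Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank-Wolfe methods access the feasible region through linear minimization, and their standard theory assumes that the region is compact. Wang, Lu and Mazumder relaxed this to the sum of a subspace and a compact set. Other extensions restrict the problem or require an oracle for a truncated region. We remove the compactness assumption altogether. On every closed convex set it suffices to project onto the lineality space and to minimize linear functions over the set itself, even if the oracle answers each unbounded linear problem with an arbitrary improving ray. The diameter is replaced by a finite quantity that we call the spread. For smooth convex objectives we reach accuracy $\ep$ with $O(1/\ep)$ oracle calls and $O(1/\sqrt\ep)$ gradients. For strongly convex objectives an away-step variant converges linearly on every polyhedron. We also simulate an oracle with bounded answers at logarithmic amortized cost. Lower bounds show that the dependence on the spread is optimal, that the problem is unsolvable in general if the lineality space is unknown, and that no monotone step-size rule works.
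\end{abstract}

\section{Introduction}

The Frank-Wolfe (FW) method \cite{FW} needs nothing from the feasible region except the ability to minimize linear functions over it. This is often much cheaper than projection, which has made the method a standard tool in large-scale learning \cite{Jaggi,Book}. Its theory is built on compactness. The classical bound of $O(L\,\mathrm{diam}^2/\ep)$ iterations says nothing about an unbounded region, where the linear subproblem may have no solution.

Wang, Lu and Mazumder \cite{WLM} showed how to proceed when the region is the direct sum of a subspace and a compact set, as in $\ell_1$ trend filtering. Many unbounded regions do not have this form. One example is one-sided trend filtering,
\begin{equation}\label{onesided}
\min_x\ \|b-Ax\|^2\quad\text{s.t.}\quad \|(D^{(r)}x)_+\|_1\le\tau ,
\end{equation}
where $D^{(r)}$ is the difference matrix of order $r$. For $r=1$ this is the constrained form of nearly-isotonic regression \cite{THT}. Another example is the standard-form problem
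\begin{equation}\label{standard}
\min_x\ f(x)\quad\text{s.t.}\quad Ax=b,\ \ x\ge0,
\end{equation}
together with its semidefinite analogue. Linear optimization over these regions is well understood, but it may end with a ray instead of a point.

We study the general problem
\begin{equation}\label{problem}
f^*=\inf_{x\in C} f(x),
\end{equation}
where $C\subset\R^n$ is \emph{any} nonempty closed convex set. Let $T=\{t: C+\R t=C\}$ be its lineality space and let $S=C\cap T^\perp$. Then $C=T\oplus S$, and $S$ is a closed convex set that contains no line \cite[Section 8]{Rock}. As in \cite{WLM}, we project onto $T$ and minimize linear functions over $S$. The difference is that $S$ may be unbounded.

The obstacle is that the oracle may return a ray, or a very remote point, along which $f$ decreases arbitrarily slowly. A descent method then stalls. Our methods take a step of prescribed length anyway, and let $f$ rise slightly. Each iterate is an average of the oracle's answers, and in a set without lines remote answers cannot cancel one another. Since the iterates stay bounded, the answers must be close on average. The \emph{spread} $\Omega$ (Definition \ref{def:spread}) measures how close. It is finite, and it never exceeds the diameter of $S$. Our results are as follows.
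\begin{itemize}
\item If $C$ contains no line, an affine-invariant method certifies accuracy $\ep$ with $O(L\Omega^2/\ep)$ oracle calls. It needs to know neither $L$ nor $\Omega$ (Theorem \ref{thm:main}).
\item For every $C$ and every smooth convex $f$ with a minimizer, $O(1/\sqrt\ep)$ gradients and $O(1/\ep)$ oracle calls suffice. Level sets may be unbounded (Theorem \ref{thm:slide}).
\item For strongly convex $f$, an away-step method converges linearly on every polyhedron (Theorem \ref{thm:linear}).
\item An oracle with bounded answers can be simulated at logarithmic amortized cost, so other FW analyses carry over to unbounded sets (Theorem \ref{thm:sim}).
\item The dependence on the spread is optimal in the worst case, knowledge of $T$ cannot be dropped, and monotone step-size rules fail (Theorem \ref{thm:lower}).
\end{itemize}
Section \ref{sec:alg} states the algorithms, Section \ref{sec:guar} proves these results, and Section \ref{sec:app} returns to \eqref{onesided} and \eqref{standard}. The paper is theoretical and reports no experiments. We do not claim that the constant in the linear rate is optimal.

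\subsection{Related literature}

Earlier rates on unbounded regions come in two kinds. The first kind restricts the problem. The closest work, \cite{WLM}, requires $S$ to be bounded. Ferreira and Sosa \cite{FS} assume that every gradient lies in the interior of the dual of the recession cone, so that no improving ray ever appears.

The second kind changes the oracle. Gon\c{c}alves, Melo and Monteiro \cite{GMM} minimize linear functions over the intersection of $C$ with a ball. As \cite{WLM} points out, this can be much harder than minimizing over $C$. D\'iaz Mill\'an, Lu and Ugon \cite{DLU} likewise work on compact restrictions of $C$. Methods for cones use an oracle for a bounded piece of the cone or for a compact set of generators \cite{HJN,LTRJ}. On bounded sets, Garber and Wolf \cite{GW} weaken the dependence on the diameter by using a nearest extreme point oracle. We use only the linear problem over the original set.

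Dantzig--Wolfe decomposition \cite{DW} accepts rays, but its guarantee is finite termination on polyhedra. The ellipsoid method also accepts them, with bounds that depend on the dimension and on the bit size of a rational polyhedron \cite{GLS}.

Several tools below are borrowed. The threshold oracle and the halving of its threshold come from lazy conditional gradients \cite{BPZ}. The outer loop of Algorithm \ref{alg:slide} is conditional gradient sliding \cite{LZ}, also used in \cite{GMM}. Our use of away steps and error bounds follows \cite{LJ,PR,WLM}. Stepping past a violated constraint is the idea behind the relaxation method \cite{MS} and the perceptron \cite{Nov}, and the latter appears explicitly in Theorem \ref{thm:sim}. The first lower bound adapts the sparsity argument of \cite{Jaggi,Lan}. To our knowledge, the spread and the path-length bound of Lemma \ref{lem:path} are new.

\smallskip\noindent\textbf{Notation:} The norm is Euclidean unless we say otherwise, and $B(a,r)$ is the closed ball. The projections onto $T$ and $T^\perp$ are $\PT$ and $\PS$. A function is $L$-smooth on a set if its gradient is $L$-Lipschitz there. Constants hidden in $O(\cdot)$ are absolute unless they refer only to the dependence on $\ep$.

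\section{Frank-Wolfe Algorithms for Closed Convex Sets}\label{sec:alg}

A \emph{linear minimization oracle} (LMO) for $S$ receives a vector $g$. It returns either a minimizer of $\la g,\cdot\ra$ over $S$, or an \emph{improving ray}, meaning a recession direction $r$ of $S$ with $\la g,r\ra<0$. We assume nothing about which ray is returned. For $g\in T^\perp$, an LMO for $C$ serves as an LMO for $S$ once its answer is projected onto $T^\perp$.

For a set that is not polyhedral, it can happen that neither answer exists. Our first two algorithms therefore use a weaker oracle, which is defined for every $S$. Given $g$, a point $x\in S$ and $\Phi>0$, a \emph{threshold oracle} does one of the following:
\begin{itemize}
\item it returns some $s\in S$ with $\la g,x-s\ra\ge\Phi$, or
\item it certifies that $\la g,x-s\ra\le\Phi$ for all $s\in S$.
\end{itemize}
One LMO call implements it. A minimizer is simply compared with the threshold, and a ray $r$ yields $s=x+\Phi r/|\la g,r\ra|$. For $g=\na f(x)$, the certificate bounds the FW gap
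\[
\gap(x):=\sup_{s\in S}\la\na f(x),x-s\ra\in[0,\infty].
\]

Exact line search fails even for a natural oracle. Minimize $a^2-ab+b^2-a-b+(c-1)^2$ over $\R^3_+$ from the origin, and let the oracle return the first improving coordinate ray. The method alternates between $a=\frac12$, $b=\frac34$, $a=\frac78,\dots$ and never changes $c$.

We instead prescribe the linearization error of a step. Given $\delta>0$ and $d=s-x$, we use one of two rules.
\begin{itemize}
\item \emph{Line-search rule:} $\gamma$ is the largest number in $[0,1]$ with
\begin{equation}\label{rule}
f(x+\gamma d)-f(x)-\gamma\la\na f(x),d\ra\le\delta .
\end{equation}
\item \emph{Simple rule:} $\gamma=\min\{1,\sqrt{2\delta/L}/\|d\|\}$.
\end{itemize}
Either rule may increase $f$ by as much as $\delta$. Algorithm \ref{alg:main} treats the case $T=\{0\}$.

\begin{algorithm}[ht]
\caption{Frank-Wolfe method for sets without lines}\label{alg:main}
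\begin{algorithmic}
\STATE \textbf{Initialize} with $x_0\in S$ and $\Phi_0>0$.
\STATE For $j=0,1,\dots$, set $\Phi_j=2^{-j}\Phi_0$ and $x_{j+1}=\textsc{Stage}(x_j,\Phi_j)$.
\STATE \textsc{Stage}$(z,\Phi)$: set $M=1$ and perform rounds as follows.
\STATE \quad Set $x=z$ and $\Gamma=0$. Repeat at most $M$ times:
\STATE \qquad (1) Call the threshold oracle at $(\na f(x),x,\Phi)$. If it certifies, return $x$.
\STATE \qquad (2) Choose $\gamma$ with $\delta=\Phi/M$. Set $x\leftarrow x+\gamma(s-x)$, $\Gamma\leftarrow\Gamma+\gamma$.
\STATE \qquad (3) If $\Gamma\ge2$, set $z\leftarrow x$ and start a new round (\emph{progress}).
\STATE \quad If $\Gamma<2$ after $M$ steps, double $M$ and start a new round (\emph{timeout}).
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:slide} treats an arbitrary $C$. It takes accelerated gradient steps along $T$ and calls Algorithm \ref{alg:main} along $S$.

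\begin{algorithm}[ht]
\caption{Frank-Wolfe method for arbitrary closed convex sets}\label{alg:slide}
\begin{algorithmic}
\STATE \textbf{Initialize} with $u_0=y_0=x_0\in C$ and parameters $L,R,N$.
\STATE For $k=1,\dots,N$, with $\alpha_k=\frac{2}{k+1}$, $\beta_k=\frac{2L}{k}$ and $\xi_k=\frac{LR^2}{kN}$:
\STATE \quad (1) Set $w_k=(1-\alpha_k)y_{k-1}+\alpha_ku_{k-1}$ and $g_k=\na f(w_k)$.
\STATE \quad (2) Apply Algorithm \ref{alg:main} to $\phi_k(s)=\la\PS g_k,s\ra+\frac{\beta_k}2\|s-\PS u_{k-1}\|^2$ on $S$,
\STATE \qquad\ \ starting at $\PS u_{k-1}$ with $\Phi_0=\max\{\xi_k,\|g_k\|^2/\beta_k\}$.
\STATE \qquad\ \ Let $s_k$ be the output of the first stage with $\Phi_j\le\xi_k$.
\STATE \quad (3) Set $u_k=s_k+\PT(u_{k-1}-g_k/\beta_k)$ and $y_k=(1-\alpha_k)y_{k-1}+\alpha_ku_k$.
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:away} is for polyhedra. Write $S=\mathrm{conv}(V)+\mathrm{cone}(U)$, where $V$ is the set of vertices and $U$ is the set of unit extreme rays. Here we assume that the LMO answers with an element of $V$ or $U$, as the simplex method does. The algorithm maintains weights $\lambda,\nu\ge0$ with $\sum_v\lambda_v=1$ and
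\[
\PS x=p+\sum_{r\in U}\nu_rr,\qquad p=\sum_{v\in V}\lambda_vv .
\]
Given a gradient $g$ and $\sigma>0$, call $d\ne0$ \emph{steep} if $\la g,d\ra\le-\sigma\|d\|$. A step $\gamma d$ acts on the weights as follows.
\begin{center}
\begin{tabular}{lll}
direction $d$ & update & $\gamma_{\max}$\\\hline
$-\PT g$ & none & $\infty$\\
$p-v$, where $\lambda_v>0$ & $\lambda\leftarrow(1+\gamma)\lambda-\gamma e_v$ & $\lambda_v/(1-\lambda_v)$\\
$-r$, where $\nu_r>0$ & $\nu_r\leftarrow\nu_r-\gamma$ & $\nu_r$\\
$s-p$, where $s\in V$ (FW step) & $\lambda\leftarrow(1-\gamma)\lambda+\gamma e_s$ & $1$\\
$r\in U$ (ray step) & $\nu_r\leftarrow\nu_r+\gamma$ & $\infty$
\end{tabular}
\end{center}

\begin{algorithm}[ht]
\caption{Away-step Frank-Wolfe method for polyhedra}\label{alg:away}
\begin{algorithmic}
\STATE \textbf{Initialize} with $\eta>0$, $x=x_0$ such that $\PS x_0\in V$, and $\sigma=\|\na f(x_0)\|>0$.
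\STATE Repeat, with $g=\na f(x)$:
\STATE \quad (1) If a direction in the first three rows of the table is steep, let $d$ be one.
\STATE \quad (2) Otherwise call the LMO at $\PS g$.
\STATE \qquad\ \ If it returns a ray $r$, let $d=r$, whether or not $r$ is steep.
\STATE \qquad\ \ If it returns a vertex $s$ and $s-p$ is steep, let $d=s-p$.
\STATE \qquad\ \ In the remaining case, end the current stage: halve $\sigma$ and skip (3).
\STATE \quad (3) Set $x\leftarrow x+\gamma d$ with $\gamma=\min\{\gamma_{\max},\eta\sigma/\|d\|\}$, and update the weights.
\end{algorithmic}
\end{algorithm}

\section{Computational Guarantees}\label{sec:guar}

\subsection{Sublinear Rates}

We first introduce the quantity that replaces the diameter.

\begin{definition}\label{def:spread}
The \emph{spread} of a nonempty set $X\subset S$ is
\[
\Omega(X):=\sup\Big\{\sum_i\lambda_i\|s_i-z\|\ :\ z\in X,\ s_i\in S,\ \sum_i\lambda_is_i\in X\Big\},
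\]
where $\lambda$ ranges over finite probability vectors. For a starting point $x_0\in C$ and $R>0$, put $\Omega_R:=\Omega(S\cap B(\PS x_0,R))$.
\end{definition}

The spread increases with $X$, and $\mathrm{diam}(X)\le\Omega(X)\le\mathrm{diam}(S)$. It would be infinite if $S$ contained a line.

\begin{proposition}\label{prop:spread}
The following hold in any norm.
\begin{enumerate}
\item If $\ell$ is concave on $S$ and $\|s-a\|\le\ell(s)$ for some point $a$ and all $s\in S$, then $\Omega(X)\le2\sup_X\ell$.
\item If $X$ is bounded, then $\Omega(X)<\infty$.
\item If $R'\ge R$, then $\Omega_{R'}\le(R'/R)\,\Omega_R$.
\end{enumerate}
\end{proposition}

Smoothness enters our first theorem through the inequality
\begin{equation}\label{smooth}
f(y)\le f(x)+\la\na f(x),y-x\ra+\tfrac L2\|y-x\|^2 .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $T=\{0\}$, that $f$ is continuously differentiable, and that $f^*>-\infty$. Let $L$ and $\Omega$ refer to any one norm.
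\begin{enumerate}
\item Let $X=\{x\in S:f(x)\le f(z)+\Phi\}$. Assume \eqref{smooth} for all $x,y\in X$ under the line-search rule, or for all $x,y\in S$ under the simple rule. Then \textsc{Stage}$(z,\Phi)$ returns a point with gap at most $\Phi$ after at most
\[
\Big(2+\frac{f(z)-f^*}{\Phi}\Big)\Big(4+\frac{25L\,\Omega(X)^2}{\Phi}\Big)
\]
oracle calls. Convexity is not required.
\item Let $f$ be convex with a nonempty bounded set of minimizers, and let $f(x_0)-f^*\le2\Phi_0$. Put $X_j=\{x\in S:f(x)\le f^*+3\Phi_j\}$, and assume \eqref{smooth} as above with $X=X_0$. For $0<\ep\le\Phi_0$ and $J=\lceil\log_2(\Phi_0/\ep)\rceil$, Algorithm \ref{alg:main} achieves
\[
f(x_{J+1})-f^*\le\gap(x_{J+1})\le\ep .
\]
The number of oracle calls is at most
\begin{equation}\label{total}
\sum_{j=0}^J\Big(16+\frac{100L\,\Omega(X_j)^2}{\Phi_j}\Big)\le16(J+1)+\frac{400L\,\Omega(X_0)^2}{\ep}<\infty .
\end{equation}
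\end{enumerate}
\end{theorem}

\begin{remark}
With the line-search rule, Algorithm \ref{alg:main} uses neither a norm nor $L$, so the bounds hold for all norms at once. The gradient need only be locally Lipschitz. If $\Phi_0$ is chosen too small, only the first stage is affected, and part 1 bounds its cost. The gap in the conclusion is taken over all of $S$, so it provides a stopping rule. For compact $S$ we recover the classical rate.
\end{remark}

\begin{remark}
The bound \eqref{total} improves when the spread shrinks near the solution. Suppose that $f(x)-f^*\ge\frac\mu2\|x-x^*\|^2$ on $S$, and that $\|s-x^*\|^q\le\la c,s-x^*\ra$ on $S$ for some $c$ and $q\ge1$. Proposition \ref{prop:spread}(1) gives $\Omega(X_j)=O(\Phi_j^{1/(2q)})$. The number of calls is then $O(\log(1/\ep))$ for $q=1$ and $O(\ep^{1/q-1})$ for $q>1$. For $q=2$ this is the rate that Garber and Hazan \cite{GH} obtained on strongly convex sets.
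\end{remark}

The next theorem makes no assumption on $C$ or on the level sets of $f$.

\begin{theorem}\label{thm:slide}
Let $C$ be any closed convex set. Let $f$ be convex and $L$-smooth on $C$, with a minimizer $x^*$ such that $\|x_0-x^*\|\le R$. Then Algorithm \ref{alg:slide} uses $N$ gradients of $f$ and achieves
\[
f(y_N)-f^*\le 4LR^2/N^2 .
\]
It makes $O\big((1+\Omega_R^2/R^2)\,N(N+\theta)\big)$ oracle calls, where $\theta=\log\big(3+\frac{\|\na f(x_0)\|}{LR}\big)$. In particular, for $\ep\le LR^2/\theta^2$, accuracy $\ep$ costs
\[
O\big(\sqrt{LR^2/\ep}\,\big)\ \text{gradients}\qquad\text{and}\qquad O\big(L(R^2+\Omega_R^2)/\ep\big)\ \text{oracle calls}.
\]
\end{theorem}

The gradient count is optimal already for $C=\R^n$ with $n$ large \cite{NY}. The oracle count is optimal by Theorem \ref{thm:lower}.

\subsection{Proofs of Proposition \ref{prop:spread} and Theorems \ref{thm:main} and \ref{thm:slide}}

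\begin{proof}[Proof of Proposition \ref{prop:spread}]
(1) If $x=\sum\lambda_is_i$, then $\sum\lambda_i\|s_i-z\|\le\sum\lambda_i\ell(s_i)+\ell(z)\le\ell(x)+\ell(z)$.

(2) Since $S$ contains no line, the convex hull of its unit recession directions is a compact set that misses the origin. Hence there is a vector $c$ with $\la c,r\ra\ge2$ for all such directions $r$. We claim that $\|s\|-\la c,s\ra$ is bounded above on $S$. Otherwise it tends to infinity along a sequence $s_i$. Then $\|s_i\|\to\infty$, and a limit point $r$ of $s_i/\|s_i\|$ is a unit recession direction with $\la c,r\ra\le1$, a contradiction. So part (1) applies with an affine $\ell$.

(3) The homothety with center $\PS x_0$ and ratio $R/R'$ maps $S$ into itself and the larger ball onto the smaller one. It preserves convex combinations and multiplies distances by $R/R'$.
\end{proof}

The following lemma is the key estimate. Individual points $s_i$ may be arbitrarily remote, but the path behaves as if they were all nearby.

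\begin{lemma}\label{lem:path}
Let $z_{i+1}=z_i+\gamma_i(s_i-z_i)$ with $s_i\in S$ and $\gamma_i\in[0,1]$. If $z_0,\dots,z_t\in X$, then
\[
\sum_{i<t}\|z_{i+1}-z_i\|\le\Omega(X)\Big(1+2\sum_{i<t}\gamma_i\Big).
\]
\end{lemma}

\begin{proof}
Put $m_0=0$ and $m_{i+1}=(1-\gamma_i)m_i+\gamma_i\|s_i-z_0\|$. The point $z_i$ is a convex combination of $z_0,s_0,\dots,s_{i-1}$, and $m_i$ is the same combination of their distances from $z_0$. Hence $m_i\le\Omega(X)$. Also $\|z_i-z_0\|\le\Omega(X)$. Therefore
\[
\|z_{i+1}-z_i\|\le\gamma_i\|s_i-z_0\|+\gamma_i\|z_i-z_0\|\le m_{i+1}-m_i+2\gamma_i\,\Omega(X).
\]
Sum over $i<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Write $\Omega=\Omega(X)$. Under either rule, every step satisfies \eqref{rule}. So after at most $M$ steps of a round that starts at $z'$,
\begin{equation}\label{round}
f(x)\le f(z')-\Phi\Gamma+M\delta=f(z')+\Phi(1-\Gamma).
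\end{equation}
A progress round thus lowers the value at the starting point by at least $\Phi$, and there are at most $(f(z)-f^*)/\Phi$ such rounds. A timeout leaves the starting point unchanged. By \eqref{round}, all iterates of the stage lie in $X$.

A step with $\gamma<1$ has length at least $\rho:=\sqrt{2\Phi/(LM)}$. For the simple rule this holds by definition. For the line-search rule, \eqref{rule} holds with equality by continuity. Both endpoints lie in $X$, so the claim follows from \eqref{smooth}.

Now consider a timeout. Since $\Gamma<2$, at most one of its $M$ steps has $\gamma=1$, and Lemma \ref{lem:path} bounds their total length by $5\Omega$. Hence
\[
M\le1+\frac{5\Omega}{\rho}=1+5\Omega\sqrt{\frac{LM}{2\Phi}}\le1+\frac M2+\frac{25L\Omega^2}{4\Phi}.
\]
That is, $M\le M^*:=2+25L\Omega^2/(2\Phi)$. Because $M$ doubles after each timeout, the timeouts together use at most $2M^*$ calls, and every other round uses at most $2M^*$ calls. The other rounds are the progress rounds and one final round. This gives the stated bound.

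(2) By convexity, $f(x_{j+1})-f^*\le\gap(x_{j+1})\le\Phi_j=2\Phi_{j+1}$. So $f(x_j)-f^*\le2\Phi_j$ for every $j$, and the set $X$ of stage $j$ is contained in $X_j$. Summing part (1) gives the first bound in \eqref{total}. The second follows from $\sum_{j\le J}1/\Phi_j\le2/\Phi_J\le4/\ep$. Finally, $X_0$ is bounded because the set of minimizers is \cite[Corollary 8.7.1]{Rock}, so its spread is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slide}]
Each inner call terminates by Theorem \ref{thm:main}, because $\phi_k$ is strongly convex and $\phi_k(\PS u_{k-1})-\min_S\phi_k\le\|g_k\|^2/(2\beta_k)\le2\Phi_0$. The vector $g_k+\beta_k(u_k-u_{k-1})$ lies in $T^\perp$ and equals $\na\phi_k(s_k)$. The certificate therefore gives
\begin{equation}\label{vi}
\la g_k+\beta_k(u_k-u_{k-1}),\,u_k-x^*\ra\le\xi_k .
\end{equation}

\emph{Outer loop.} This part follows \cite{LZ}. Put $h_k=f(y_k)-f^*$ and $d_k=\|u_k-x^*\|$. Smoothness, convexity and $L\alpha_k\le\beta_k$ give
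\[
f(y_k)\le(1-\alpha_k)f(y_{k-1})+\alpha_k\Big[f(w_k)+\la g_k,u_k-w_k\ra+\tfrac{\beta_k}2\|u_k-u_{k-1}\|^2\Big].
\]
By \eqref{vi} and convexity, the bracket is at most $f^*+\frac{\beta_k}2(d_{k-1}^2-d_k^2)+\xi_k$. Multiplying by $k(k+1)/2$ and summing, we obtain
\begin{equation}\label{outer}
\tfrac{k(k+1)}2h_k+Ld_k^2\le Ld_0^2+\sum_{i\le k}i\,\xi_i\le2LR^2 .
\end{equation}
This proves the bound on $h_N$, and it shows that $d_k\le\sqrt2R$.

\emph{Inner loop.} Inequalities \eqref{vi} and \eqref{outer} remain true if $s_k$ is replaced by the exact minimizer of $\phi_k$. That minimizer therefore lies within $(1+\sqrt2)R$ of $\PS x_0$. By strong convexity, the level set $X_j$ of $\phi_k$ lies in the ball around $\PS x_0$ of radius $(1+\sqrt2)R+\sqrt{6\Phi_j/\beta_k}$. Proposition \ref{prop:spread}(3) then gives
\[
\frac{\beta_k\,\Omega(X_j)^2}{\Phi_j}\le\frac{12\,\Omega_R^2}{R^2}\Big(\frac{\beta_kR^2}{\Phi_j}+1\Big).
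\]
Moreover $\sum_j\beta_kR^2/\Phi_j\le4\beta_kR^2/\xi_k=8N$.

It remains to count stages. The point $w_k$ is a convex combination of $u_0,\dots,u_{k-1}$, so $\|g_k\|\le\|\na f(x_0)\|+3LR$. Hence $\Phi_0/\xi_k\le N^3e^{2\theta}$, and there are $O(N+\theta)$ stages. By \eqref{total}, one inner call makes $O((1+\Omega_R^2/R^2)(N+\theta))$ oracle calls. For the last statement, take $N=\lceil2R\sqrt{L/\ep}\,\rceil\ge\theta$.
\end{proof}

\subsection{Linear Rate on Polyhedra}

Let $S=\mathrm{conv}(V)+\mathrm{cone}(U)$ as in Section \ref{sec:alg}, and put $D=\mathrm{diam}(V)$. Two constants of $S$ govern the rate.

The \emph{aperture} $\kappa$ is the least number, not smaller than $1$, such that
\[
\sum_r\nu_r\le\kappa\Big\|\sum_r\nu_rr\Big\|\qquad\text{for all }\nu\ge0 .
\]
It is finite because $S$ contains no line.

The constant $H$ is the least number with the following property. Whenever $(\lambda,\nu)$ are weights for $x\in S$, every $x'\in S$ has weights $(\lambda',\nu')$ with
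\begin{equation}\label{hoffman}
D\|\lambda-\lambda'\|_1+\|\nu-\nu'\|_1\le H\|x-x'\| .
\end{equation}
It is finite by Hoffman's bound \cite{Hoffman}. That bound says that, for a fixed matrix $E$, the distance from any $w\ge0$ to a nonempty set $\{w'\ge0:Ew'=b\}$ is at most $\|Ew-b\|$ times a constant depending only on $E$.

\begin{theorem}\label{thm:linear}
Let $C$ be any polyhedron, and let $f$ be $L$-smooth and $\mu$-strongly convex on $C$. Run Algorithm \ref{alg:away} with $\eta\le1/(2L\kappa)$. Stages $0,\dots,J$ together take at most $83(J+1)\,\kappa(1+H)^2/(\eta\mu)$ iterations, and they end at a point with
\[
f(x)-f^*\le\frac{(1+H)^2\|\na f(x_0)\|^2}{2\mu}\,4^{-J}.
\]
For $\eta=1/(2L\kappa)$, each stage thus costs $O(\kappa^2(1+H)^2L/\mu)$ iterations on average.
\end{theorem}

\begin{remark}
If $S$ is a polytope, then $\kappa=1$ and $H=2D/\psi$, where $\psi$ is the facial distance \cite{PR}. The average cost per stage is then $O((L/\mu)(D/\psi)^2)$, as for the away-step method on a polytope \cite{LJ}. Expressed in the same parameters, the bound of \cite{WLM} has a further factor $L/\mu$.
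\end{remark}

\subsection{Proof of Theorem \ref{thm:linear}}

Write $\bar H=1+H$, and let $x^*$ be the minimizer.

\smallskip\noindent\textbf{Step 1. The end of a stage.}
When a stage ends, no direction in the first three rows of the table is steep. Also the LMO has returned a minimizing vertex $s$ for which $s-p$ is not steep. Consequently $\|\PT g\|\le\sigma$, and
\begin{align*}
\la g,v-p\ra&\ge-\sigma D\ \text{ for all }v\in V, & \la g,v-p\ra&\le\sigma D\ \text{ if }\lambda_v>0,\\
\la g,r\ra&\ge0\ \text{ for all }r\in U, & \la g,r\ra&\le\sigma\ \text{ if }\nu_r>0 .
\end{align*}
Choose weights $(\lambda',\nu')$ for $\PS x^*$ by \eqref{hoffman}. Then
\begin{align*}
\la g,x-x^*\ra&=\la\PT g,x-x^*\ra+\sum_v(\lambda_v-\lambda'_v)\la g,v-p\ra+\sum_r(\nu_r-\nu'_r)\la g,r\ra\\
&\le\sigma\bar H\|x-x^*\| .
\end{align*}
Strong convexity gives $f(x)-f^*\le\sigma^2\bar H^2/(2\mu)$, which is the stated error bound. It follows that a stage with parameter $\sigma$ starts at a point $z$ with
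\[
h:=f(z)-f^*\le2\sigma^2\bar H^2/\mu .
\]
This also holds for stage $0$, where $h\le\|\na f(x_0)\|^2/(2\mu)$.

\smallskip\noindent\textbf{Step 2. The path length of a stage.}
Put $\rho=\eta\sigma$. Let $x$ be any iterate of the stage and let $q=\|x-z\|$. Let $P$ be the length of the path from $z$ to $x$, and let $P_1$ be the part of it that is not due to ray steps. The sum of the ray steps has norm at most $q+P_1$. By the definition of $\kappa$,
\begin{equation}\label{pathpoly}
P\le P_1+\kappa(q+P_1)\le\kappa(2P_1+q).
\end{equation}
Every step has length at most $\rho$. Ray steps are descent directions, and all other steps are steep. Hence
\[
f(x)-f^*\le h-\sigma P_1+\tfrac{L\rho}2P\le h-\tfrac\sigma2P_1+\tfrac\sigma4q .
\]
Strong convexity gives $q^2\le2\|x-x^*\|^2+2\|z-x^*\|^2\le\frac4\mu(f(x)-f^*+h)$. Using also $\frac\sigma4q\le\frac\mu8q^2+\frac{\sigma^2}{8\mu}$, we obtain
\[
\tfrac\mu8q^2+\tfrac\sigma2P_1\le2h+\frac{\sigma^2}{8\mu}\le\frac{5\sigma^2\bar H^2}{\mu}.
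\]
So $P_1\le10\sigma\bar H^2/\mu$ and $q\le7\sigma\bar H^2/\mu$. By \eqref{pathpoly},
\[
P/\rho\le27W,\qquad\text{where } W:=\kappa\bar H^2/(\eta\mu)\ge2 .
\]

\smallskip\noindent\textbf{Step 3. Counting steps.}
A stage has at most $27W$ steps of length $\rho$. A shorter step is either an FW step with $\gamma=1$, or a \emph{drop step}, which sets a positive weight to zero.

Consider an FW step with $\gamma=1$, gradient $g$ and vertex $s$. After it, $p=s$ until the next FW step. Suppose that this next step belongs to the same stage, with gradient $g'$ and vertex $s'$. Then $\la g,s'-s\ra\ge0$, while $\la g',s'-s\ra\le-\sigma\|s'-s\|$. So $\|g'-g\|\ge\sigma$, and the path between the starting points of the two steps has length at least $\sigma/L\ge2\rho$. A stage therefore has at most $1+13.5W$ such steps.

Initially one weight is positive, and at least one always is. Every step that is not a drop step creates at most one positive weight. So, over the whole run, drop steps do not outnumber the other steps. Adding the last iteration of each stage, the total is at most
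\[
(J+1)\big(2(40.5W+1)+1\big)\le83(J+1)W .\qquad\qed
\]

\subsection{Simulating an Oracle with Bounded Answers}

Many FW analyses use only three facts about the oracle's answer: it is feasible, it is bounded, and it is at least as good as a fixed comparison point. These can be supplied on an unbounded set.

\begin{theorem}\label{thm:sim}
Suppose that $S$ has an LMO. Let $x_0\in C$, $0<\zeta\le R$ and $\Lambda\ge4\max\{R,\Omega_R\}$. There is a deterministic procedure that answers any adaptively chosen queries $g_1,\dots,g_N$ with points $v_t\in C\cap B(x_0,2\Lambda)$ such that
\[
\la g_t,v_t\ra\le\min_{u\in C\cap B(x_0,R)}\la g_t,u\ra+\zeta\|g_t\| .
\]
It makes $O\big((N+\Lambda^2/R^2)\log(\Lambda/\zeta)\big)$ LMO calls in total.
\end{theorem}

For example, let $f$, $x^*$ and $R$ be as in Theorem \ref{thm:slide}. If $v$ answers a gradient estimate $\hat g$ at $x\in C\cap B(x_0,2\Lambda)$, then $x^+=x+\gamma(v-x)$ satisfies
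\[
f(x^+)-f^*\le(1-\gamma)(f(x)-f^*)+\gamma\big(3\Lambda\|\hat g-\na f(x)\|+\zeta\|\hat g\|\big)+8L\Lambda^2\gamma^2 .
\]
Up to the term in $\zeta$, this is the recursion behind stochastic and variance-reduced FW methods on compact sets \cite{HL}.

\begin{proof}
Translate so that $x_0=0$. Along $T$ we answer $-R\PT g/\|\PT g\|$, or $0$ if $\PT g=0$. It remains to answer a unit vector $g\in T^\perp$ with a point of $S\cap B(0,\Lambda)$.

We maintain a vector $c$, initially $0$. Put $e=c/\|c\|$, with $e=0$ if $c=0$. Call $w\in S$ a \emph{witness} if $\|w\|\ge\Lambda$ and $\la e,w\ra\le R$. Whenever we meet a witness, we replace $c$ by $c+w/\|w\|$ and start the current query again.

\emph{There are few witnesses.} An update gives $\|c_{\rm new}\|^2\le(\|c\|+R/\Lambda)^2+1$. By induction, $\|c\|\le\sqrt m+mR/\Lambda$ after $m$ updates. On the other hand, the $m$ points $\Lambda w/\|w\|$ lie in $S$ at distance $\Lambda$ from $0$, and their mean is $y=\Lambda c/m$. By Proposition \ref{prop:spread}(3),
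\[
\Lambda\le\Omega_R\max\{1,\|y\|/R\}\le\tfrac\Lambda4\max\{1,\|y\|/R\}.
\]
So $\|y\|\ge4R$, that is, $\|c\|\ge4mR/\Lambda$. Together the two bounds give $m\le\Lambda^2/(9R^2)$.

\emph{A bisection finds an answer or a witness.} For $t\ge0$, one LMO call gives a point $s_t\in S$ with
\begin{equation}\label{lagr}
\la g+te,\,s_t-u\ra\le0\qquad\text{for all }u\in S\cap B(0,R).
\end{equation}
If the LMO returns a ray, take a large enough multiple of it. Call $t$ \emph{low} if $\la e,s_t\ra>R$, and \emph{high} otherwise. For high $t$ we may assume $\|s_t\|<\Lambda$, since otherwise $s_t$ is a witness.

If $0$ is high, we answer $s_0$. If $t=\Lambda/R$ is low, put $w=Rs_t/\la e,s_t\ra\in S$. Then \eqref{lagr} with $u=0$ gives $\la g,w\ra\le-\Lambda$, so $w$ is a witness.

In the remaining case, $O(\log(\Lambda/\zeta))$ bisection steps give a low $t$ and a high $t'$ with $0<t'-t\le\zeta/(2\Lambda)$. Choose $\alpha\in[0,1]$ so that $v=(1-\alpha)s_t+\alpha s_{t'}$ satisfies $\la e,v\ra=R$. For $u\in S\cap B(0,R)$, \eqref{lagr} and $\la e,u\ra\le R$ give
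\begin{align*}
\la g,v-u\ra&\le(1-\alpha)\,t\,(R-\la e,s_t\ra)+\alpha t'(R-\la e,s_{t'}\ra)\\
&=\alpha(t'-t)(R-\la e,s_{t'}\ra)\le\zeta .
\end{align*}
So $v$ is a valid answer if $\|v\|<\Lambda$, and a witness otherwise. There are at most $N+\Lambda^2/(9R^2)$ bisections.
\end{proof}

\subsection{Lower Bounds}

Consider methods that know $f$ and $x_0$ completely and access the feasible region only through an LMO. Call a method \emph{sound} if its outputs are feasible for every closed convex set without lines that contains $x_0$, and for all valid oracle answers. Our algorithms, run with $T=\{0\}$, are sound.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item Let $L,R>0$, $K\ge1$ and $k\ge1$. There are a polyhedral cone $C\subset\R^{2k+1}$ without lines, an LMO, and an objective $f=\frac L2\|x-x^*\|^2$ with $x^*\in C$, $\|x_0-x^*\|=R$ and $\Omega_R\le3KR$, such that every sound method has
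\[
f(x)-f^*\ge\frac{LR^2}6\min\Big\{1,\frac{K^2}k\Big\}
\]
after $k$ oracle calls.
\item Let $C=\R^2$, $x_0=0$ and $f=\frac12\|x-e_1\|^2$. For every deterministic sound method that is not told $T$, there is an LMO such that all outputs satisfy $f(x)-f^*\ge\frac14$.
\item Let $C=\R^2_+$, $x_0=0$ and $f=\frac12\|x-(1,-1)\|^2$. There are valid answers $r_k$ to the queries $\na f(x_k)$ such that every method with $x_{k+1}\in x_k+\R_+r_k$ and $f(x_{k+1})\le f(x_k)$ has $f(x_k)-f^*\ge\frac18$ for all $k$.
\end{enumerate}
\end{theorem}

By part 1, accuracy $\ep<LR^2/6$ requires at least $LK^2R^2/(6\ep)$ calls in the worst case. Theorem \ref{thm:slide} matches this up to a constant. In particular, no bound in terms of $L$, $R$ and $\ep$ alone is possible.

\begin{proof}
Let $C'$ be the convex hull of $x_0$ and the points returned so far, plus the cone of the rays returned so far. All answers so far are valid for $C'$ as well. So if $C'$ contains no line, the output of a sound method lies in $C'$.

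(1) Let $e_0,\dots,e_{2k}$ be the coordinate vectors and $\bar e=\frac1{2k}\sum_{i\ge1}e_i$. Let $C$ be generated by the vectors $r_i=e_0+K(e_i-\bar e)$ for $1\le i\le2k$. Take $x_0=0$ and $x^*=Re_0\in C$. Since $\|s\|\le\sqrt2K\la e_0,s\ra$ on $C$, Proposition \ref{prop:spread}(1) gives $\Omega_R\le3KR$.

The LMO returns an improving $r_i$ if there is one, and the point $0$ otherwise. After $k$ calls the output is $x=\sum\nu_ir_i$ with at most $k$ nonzero weights. With $t=\sum\nu_i$,
\[
\|x-x^*\|^2=(t-R)^2+K^2\Big(\|\nu\|^2-\frac{t^2}{2k}\Big)\ge(t-R)^2+\frac{K^2t^2}{2k}\ge\frac{R^2K^2}{2k+K^2}.
\]
This gives the stated bound.

(2) We use only rational answers. Over all sequences of rational answers, the method can make only countably many queries. Choose a unit vector $u$ with $\la u,e_1\ra\ge1/\sqrt2$ that is parallel to no nonzero query among them. Answer $g=0$ with the point $0$. Answer any other possible query with a rational ray $r$ such that $\la g,r\ra<0$ and $\la u,r\ra<0$. Such a ray exists because $g$ and $u$ are linearly independent. Then $C'$ contains no line and lies in $\{x:\la u,x\ra\le0\}$, where $f\ge\frac14$.

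(3) While $\|x_k\|\le\frac12$, the gradient $g$ has first coordinate at most $-\frac12$ and a positive second coordinate. By continuity, there is a unit vector $r_k\in C$ with $\la g,r_k\ra=-2^{-k-3}$. A step along $r_k$ that does not increase $f$ has length at most $2^{-k-2}$. By induction, $\|x_k\|\le\frac12$ for all $k$. Hence $f(x_k)\ge\frac58$, whereas $f^*=\frac12$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{One-sided trend filtering}

In problem \eqref{onesided} we have $T=\ker D^{(r)}$. Let $b_i$ be the columns of the pseudoinverse of $D^{(r)}$. Then $S$ has the vertices $\tau b_i$ and the extreme rays $-b_i$. If some $\la g,b_i\ra$ is positive, the LMO returns the ray $-b_i$. Otherwise it returns the vertex $\tau b_i$ for which $\la g,b_i\ra$ is smallest. These inner products are the ones computed in \cite[Section 4.1]{WLM}, at a cost of $O(nr)$ per call.

To bound the spread, put $a_i=\|b_i\|$ and $c=-(D^{(r)})^\top a$. For $s\in S$ and $w=D^{(r)}s$,
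\[
\|s\|\le\sum_ia_i|w_i|=2\sum_ia_i(w_i)_+-\la a,w\ra\le2\tau\max_ia_i+\la c,s\ra .
\]
For $x_0=0$, Proposition \ref{prop:spread}(1) gives $\Omega_R\le4\tau\max_ia_i+2R\|c\|$. Also $\la c,-b_i/a_i\ra=1$ for every $i$. So $\kappa\le\|c\|$, which gives an explicit step size for Algorithm \ref{alg:away}.

For $r=1$ we have $a_i^2=i(n-i)/n$. Thus $|a_i-a_{i-1}|\le1/\max\{a_i,a_{i-1}\}$, and $\|c\|^2=O(\log n)$. Hence
\[
\Omega_R=O\big(\tau\sqrt n+R\sqrt{\log n}\,\big),\qquad\kappa=O\big(\sqrt{\log n}\,\big).
\]
The term $\tau\sqrt n$ has the order of the diameter that appears for the two-sided constraint. Dropping one side of the constraint therefore costs only a factor $\sqrt{\log n}$ in the other term.

\subsection{Linear and semidefinite constraints in standard form}

Let $C$ be any closed convex subset of $\R^n_+$, such as the region in \eqref{standard}. The $\ell_1$ norm is linear on $C$, so in this norm $\Omega(X)\le2\sup_{x\in X}\|x\|_1$. By Theorem \ref{thm:main}, the leading term in the number of oracle calls is
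\[
O\Big(\frac L\ep\,\sup_{x\in X_0}\|x\|_1^2\Big).
\]
This involves neither the dimension nor the size of the vertices, and it is useful even when $C$ is bounded but has remote vertices. For uncapacitated flows between a source and a sink, one run of the Bellman--Ford algorithm is an LMO. It returns a shortest path or some negative cycle, and any negative cycle will do.

The same argument applies to any closed convex set of positive semidefinite matrices, with the nuclear norm in place of the $\ell_1$ norm. The spread of a level set is then at most twice the largest trace in it. No trace constraint has to be added, and no bound on the trace has to be known. For the semidefinite cone itself, any vector $v$ with $v^\top\na f(x)\,v<0$ gives a valid ray $vv^\top$, so the oracle need not compute an extreme eigenvector.

\end{document}
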